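\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^{d}}
\newcommand{\bO}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\crit}{crit}

\begin{document}

\title[Uniqueness of absolute minimizers]{Uniqueness of Absolute Minimizers in
$L^\infty$ Calculus of Variations: a sharp Osgood condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49K20, 49K30, 35J70}

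\begin{abstract}
We prove that absolute minimizers of the supremal functional
$\esssup H(x,Du(x))$, with $H\ge0$ vanishing only at $p=0$, are determined by
their boundary values when the sublevel sets of $H(x,\cdot)$ depend on the level
with an Osgood modulus of continuity. Neither convexity in $p$ nor continuity in
$x$ is needed. The condition is optimal: for every concave modulus which violates
it, there is a continuous quasi-convex $H$ with two absolute minimizers having
the same boundary values. One such $H$ is of class $C^\infty$. For convex
Hamiltonians with a non-constant minimum we locate the obstruction to uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Rd$ be bounded and open, and let $H:\Omega\times\Rd\to\R$.
We study the supremal functional
\begin{equation}\label{functional}
F(v,V):=\esssup_{x\in V}H(x,Dv(x)),\qquad V\subset\Omega\ \text{open}.
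\end{equation}
With prescribed boundary values, $F(\cdot,\Omega)$ usually has many minimizers.
Aronsson \cite{Aro65,Aro67} proposed to select among them by requiring
minimality on every subdomain.

\begin{defn}
A function $u\in W^{1,\infty}_{\rm loc}(\Omega)\cap C(\bO)$ is an
\emph{absolute minimizer} if $F(u,V)\le F(\zeta,V)$ whenever
$V\subset\subset\Omega$ is open, $\zeta\in W^{1,\infty}(V)\cap C(\overline V)$
and $\zeta=u$ on $\partial V$.
\end{defn}

The natural framework for existence is that of Hamiltonians which are
quasi-convex in $p$, that is, have convex sublevel sets \cite{BJW,CDP,CD}. In
this framework Brizzi and De Pascale \cite{BD} showed that every minimizer agrees
with an absolute minimizer $u$ on the attainment set of $u$, where $H(x,Du)$
reaches its top value. This paper asks whether, for two absolute minimizers, the
agreement extends to all the lower levels. In other words, does Aronsson's
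principle select a single function?

For $H=|p|$ the answer is yes, by Jensen's theorem \cite{Jen}. Other proofs, and
extensions to norms and length spaces, are in \cite{BB,ACJ,PSSW,AS}. Convex
Hamiltonians $H(p)$ are treated in \cite{JWY,ACJS}, measurable quadratic forms in
\cite{KSZ}, and an equation with variable exponent in \cite{LL}. The closest
earlier result is that of Miao, Wang and Zhou \cite{MWZ}. They prove uniqueness
for lower semicontinuous, coercive $H(x,p)$ which are convex in $p$, satisfy
$H\ge H(x,0)=0$, and vanish only for $p$ in a fixed hyperplane. Convexity is
essential to the Hamilton--Jacobi flows used in \cite{ACJS,MWZ}. For the
quasi-convex class of \cite{BD} we know of neither a general uniqueness theorem
nor a counterexample.

We show that the deciding property is the regularity of the sublevel sets
\[
C_\lambda(x):=\{p\in\Rd: H(x,p)\le\lambda\}
\]
with respect to $\lambda$. A \emph{modulus} is a continuous non-decreasing
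function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. It is an
\emph{Osgood modulus} if $\int_0^1dr/\omega(r)=+\infty$. For a compact set
$Q\subset\Omega$ and an interval $I\subset(0,\infty)$, consider the inclusion
\begin{equation}\label{incl}
\bigl(1-\omega(\nu-\mu)\bigr)_+\,C_\nu(x)\subset C_\mu(x)
\qquad\text{for all }x\in Q\text{ and all }\mu<\nu\text{ in }I.
\end{equation}
We call $\lambda>0$ an \emph{Osgood level on $Q$} if \eqref{incl} holds for some
open interval $I\ni\lambda$ and some Osgood modulus $\omega$. The hypotheses of
our main theorem are the following.

\begin{enumerate}[(A)]
\item $H$ is Borel and bounded on compact subsets of $\Omega\times\Rd$,
$H(\cdot,0)=0$, and $\tau\mapsto H(x,\tau p)$ is non-decreasing on $[0,\infty)$.
\item For every compact $Q\subset\Omega$, $\lambda>0$ and $\eps\in(0,1)$ there is
$\mu<\lambda$ such that $(1-\eps)C_\lambda(x)\subset C_\mu(x)$ for all $x\in Q$.
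\item For every compact $Q\subset\Omega$, all but countably many $\lambda>0$ are
Osgood levels on $Q$.
\item There is a unit vector $e$ such that $H(x,p)=0$ implies $p\cdot e=0$.
\end{enumerate}

\begin{rmk}\hfill
\begin{enumerate}[(i)]
\item The monotonicity in (A) holds if $H\ge H(\cdot,0)=0$ and $H(x,\cdot)$ is
quasi-convex.
\item Assumption (B) excludes thick level sets, which is the purpose of
assumption (E) in \cite{BD}. It holds automatically at every Osgood level.
\item If $C_\mu(x)$ is convex and contains $B(0,\alpha)$, then
$C_\nu(x)\subset C_\mu(x)+B(0,r)$ implies
$(1-r/\alpha)_+C_\nu(x)\subset C_\mu(x)$. So \eqref{incl} follows from a bound on
the Hausdorff distance between sublevel sets.
\item Composing $H$ with an increasing homeomorphism of $[0,\infty)$ does not
change the absolute minimizers. It is enough that (C) hold after such a change.
\end{enumerate}
\end{rmk}

\begin{exa}\label{examples}
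Under (A), assumptions (B) and (C) hold in each of the following cases (see
Section \ref{sec:levels}):
\begin{enumerate}[(i)]
\item $H(x,\cdot)$ is convex, or is positively homogeneous of a fixed degree
$q>0$;
\item $H=a(x)|p|^{q(x)}$ with $a$, $q$ Borel and $\inf q>0$;
\item $H$ is $C^1$, quasi-convex and coercive in $p$, and $D_pH\neq0$ wherever
$H>0$;
\item $H=H(p)$ is real analytic, quasi-convex and coercive.
\end{enumerate}
Here and below, coercivity is meant locally uniformly in $x$.
\end{exa}

Our main result (Theorem \ref{main}) contains the uniqueness theorem of
\cite{MWZ}, and requires no form of convexity.

\medskip
\noindent{\bf Theorem A.} {\it Assume {\rm (A)--(D)}. If $u$ and $v$ are absolute
minimizers and $u\le v$ on $\pO$, then $u\le v$ in $\Omega$.}
\medskip

The Osgood condition cannot be weakened (Theorem \ref{counter}). In particular,
uniqueness fails under the hypotheses of \cite{BD}.

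\medskip
\noindent{\bf Theorem B.} {\it Let $d\ge2$ and let $\omega$ be a concave modulus
with $\int_0^1dr/\omega(r)<\infty$. There is a continuous, coercive, quasi-convex
Hamiltonian which satisfies {\rm (A), (B), (D)}, and \eqref{incl} with a multiple
of $\omega$ on each compact interval, and which has two distinct absolute
minimizers with the same boundary values. For $\omega(r)=r^{1/3}$ the Hamiltonian
is $C^\infty$, the domain is a ball, and the two absolute minimizers are quadratic
polynomials.}
\medskip

When $\min_pH(x,p)$ depends on $x$, uniqueness is known to fail even for convex
$H$ \cite{Yu,JWY}. In Section \ref{sec:critical} we identify where this failure
takes place. One consequence is that absolute minimizers for $|p|^2+P(x)$, with
$P\in C^1$, are determined by their values on $\pO$ and at the critical points
of $P$.

The proof of Theorem A uses only the definition of absolute minimizer. Here is
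the idea for $H=|p|$. Let $m$ be the larger of the local Lipschitz constants of
$u$ and $v$, and let $z$ maximize $u-v+\theta m$ for a small $\theta>0$. Put
$c=(u-v)(z)$ and $\lambda=m(z)$, and suppose that $\lambda>0$ is the Lipschitz
constant of $u$ at $z$. Take $\rho(s)=\eta e^{2s/(\theta\lambda)}$ with $\eta$
small. On the set $V=\{u>v+c-\rho(v)\}$, which contains $z$, maximality gives
$|Dv|\le\lambda+\rho/\theta$. Hence the competitor $v+c-\rho(v)$ has slope at most
\[
(1-\rho')(\lambda+\rho/\theta)\le\lambda-\rho/\theta
\]
in $V$, and this contradicts the minimality of $u$.

Two of the ingredients have precedents. Composing a solution with a concave
function close to the identity is a standard device, see \cite{Jen,JLM}. Looking
for the steepest point among the maxima of $u-v$ is the heart of the discrete
comparison arguments of \cite{LG,AS}, and adding a multiple of the slope to $u$ is
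a first order version of the maximum over balls in \cite{AS}. What appears to be
new is their direct combination, with no equation, no cones and no discretization.

Theorem B shows that (C) is optimal as a condition on the modulus. It does not
characterize each individual Hamiltonian. In particular, we do not know whether
(C) can be dropped when $H$ is quasi-convex and independent of $x$.

\section{Sublevel sets and Osgood moduli}\label{sec:levels}

\subsection{The Osgood condition}
The divergence of $\int_0^1dr/\omega$ is used only through the next lemma.

\begin{lem}\label{osgood}
Let $\omega$ be an Osgood modulus and let $\theta,T>0$. For every small $\eta>0$
there is a positive function $\rho\in C^1([-T,T])$ such that
\[
\rho'=\omega(\eta+\rho/\theta),
\]
and $\rho$, $\rho'$ tend to $0$ uniformly as $\eta\to0$.
\end{lem}

\begin{proof}
The function $J(r)=\int_1^r dt/\omega(t)$ is $C^1$ on $(0,\infty)$, with $J'>0$
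and $J(0+)=-\infty$. For small $\eta$ we can therefore define
\[
\sigma(s):=J^{-1}\bigl(J(2\eta)+(s+T)/\theta\bigr),\qquad |s|\le T.
\]
Then $\sigma\ge2\eta$, $\theta\sigma'=\omega(\sigma)$, and $\sigma\to0$ uniformly
as $\eta\to0$. Take $\rho=\theta(\sigma-\eta)$.
\end{proof}

\subsection{Classes of Hamiltonians}

\begin{prop}\label{classes}
Assume {\rm (A)} and let $Q\subset\Omega$ be compact.
\begin{enumerate}[\rm(i)]
\item If $H(x,\tau p)\le\tau^qH(x,p)$ for some $q>0$ and all $\tau\in[0,1]$, then
every $\lambda>0$ is an Osgood level on $Q$.
\item If $H$ is continuous, coercive, and strictly increasing along rays wherever
it is positive, then {\rm (B)} holds.
\item Let $H$ be $C^1$, coercive and quasi-convex in $p$. If $\lambda>0$ and
$D_pH(x,p)\ne0$ whenever $x\in Q$ and $H(x,p)=\lambda$, then $\lambda$ is an
Osgood level on $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $(\mu/\nu)^{1/q}C_\nu(x)\subset C_\mu(x)$. On a compact interval of
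$(0,\infty)$ there is $L$ with $(\mu/\nu)^{1/q}\ge1-L(\nu-\mu)$.

(ii) The function $H(x,(1-\eps)p)$ is less than $\lambda$ at each point of the
compact set $\{(x,p):x\in Q,\ H(x,p)\le\lambda\}$. Let $\mu$ be its maximum there.

(iii) If $H(x,p)=\lambda$, then $D_pH(x,p)$ is an outer normal at $p$ to the
convex set $C_\lambda(x)$, which contains a neighborhood of $0$. So
$p\cdot D_pH(x,p)>0$. By compactness there are $\gamma>0$ and an open interval
$I\ni\lambda$ such that $p\cdot D_pH\ge\gamma$ whenever $x\in Q$ and
$H(x,p)\in I$. Suppose that $\mu<\nu$ are in $I$, $H(x,p)\le\nu$, and
$H(x,\tau p)>\mu$ for some $\tau<1$. Integrating along the ray from $\tau p$ to
$p$ gives $\nu-\mu>\gamma(1-\tau)$. Hence \eqref{incl} holds with
$\omega(r)=r/\gamma$.
\end{proof}

This proves the first three cases of Example \ref{examples}. In the fourth, $H$ is
strictly increasing along rays by analyticity, and it has at most countably many
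critical values \cite{SS}. So parts (ii) and (iii) of the proposition apply.

\section{The point-wise level and a family of competitors}\label{sec:competitors}

In this section $H$ is only assumed to be Borel and bounded on compact subsets of
$\Omega\times\Rd$. We need a value for $H(x,Du(x))$ at every point. Such values
are defined through cones in \cite{CEG} and through pseudo-distances in \cite{BD}.
The following version requires no structure on $H$.

\begin{defn}
The \emph{level} of $u\in W^{1,\infty}_{\rm loc}(\Omega)$ at $x\in\Omega$ is
\[
\ell_u(x):=\inf\{F(u,B): B\subset\subset\Omega\ \text{an open ball containing }x\}.
\]
\end{defn}

\begin{lem}\label{level}
The function $\ell_u$ is locally bounded and upper semicontinuous. Moreover
$\ell_u\le F(u,V)$ on every open set $V$, and $H(x,Du(x))\le\ell_u(x)$ for a.e.
$x$.
\end{lem}

\begin{proof}
Only the last statement is not immediate. The infimum may be restricted to the
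countably many balls with rational center and radius. For each of them,
$H(x,Du(x))\le F(u,B)$ at almost every $x\in B$.
\end{proof}

Here and in the next two sections, $u$ and $v$ are absolute minimizers with
$u\le v$ on $\pO$. Given $\delta>0$, we set
\begin{equation}\label{notation}
w:=u-v,\qquad m:=\max\{\ell_u,\ell_v\},\qquad Q:=\{x\in\bO: w(x)\ge\delta\}.
\end{equation}
Then $Q$ is a compact subset of $\Omega$, and $m$ is bounded and upper
semicontinuous on $Q$. Absolute minimality enters our proofs only through the
following lemma.

\begin{lem}\label{competitor}
Let $\psi\in W^{1,\infty}_{\rm loc}(\Omega)$ and
$T>\max_Q(|u-\psi|+|v-\psi|)$. Let $z\in Q$ and $c=w(z)$, and let
$\rho\in C^1([-T,T])$ satisfy $0<\rho<c-\delta$. Then for every $\mu<m(z)$ there
exist $s\in[-T,T]$, $p\in\Rd$ and a point $x\in Q$ of differentiability of $\psi$
such that
\begin{gather}
w(x)>c-\rho(s),\qquad H(x,p)\le m(x),\qquad H(x,D\psi(x))\le\ell_\psi(x),
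\label{comp1}\\
H\bigl(x,\,(1-\rho'(s))p+\rho'(s)D\psi(x)\bigr)>\mu.\label{comp2}
\end{gather}
\end{lem}

\begin{proof}
Suppose first that $m(z)=\ell_u(z)$. On $Q$ define
\[
\zeta:=v+c-\rho(v-\psi),\qquad V:=\{x\in Q: u(x)>\zeta(x)\}.
\]
Since $u-\zeta=w-c+\rho(v-\psi)$, we have $z\in V$. Since $\max\rho<c-\delta$,
the closure of $V$ lies in the open set $\{w>\delta\}\subset Q$. Thus $V$ is open,
$V\subset\subset\Omega$, the function $\zeta$ is Lipschitz near $\overline V$, and
$\zeta=u$ on $\partial V$. By absolute minimality,
\[
F(\zeta,V)\ge F(u,V)\ge\ell_u(z)>\mu.
\]
So $H(x,D\zeta(x))>\mu$ on a subset of $V$ of positive measure. Choose $x$ in this
subset so that $v$ and $\psi$ are differentiable at $x$ and both satisfy the last
inequality of Lemma \ref{level} there. Put $s=v(x)-\psi(x)$ and $p=Dv(x)$. Then
\eqref{comp1} holds, and \eqref{comp2} follows from
$D\zeta(x)=(1-\rho'(s))p+\rho'(s)D\psi(x)$.

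If $m(z)=\ell_v(z)$, take instead
\[
\zeta:=u-c+\rho(\psi-u),\qquad V:=\{x\in Q: v(x)<\zeta(x)\}.
\]
Now $\zeta-v=w-c+\rho(\psi-u)$. The same argument, with $\zeta$ as a competitor
for $v$, gives the result with $s=\psi(x)-u(x)$ and $p=Du(x)$.
\end{proof}

\begin{rmk}
Only competitors below $u$ and above $v$ were used. Hence the results of the next
two sections also hold for an absolute subminimizer $u$ and an absolute
superminimizer $v$, in the sense of \cite{ACJS}.
\end{rmk}

\section{The comparison principle}\label{sec:comparison}

In this section we assume (A), (B) and (C). We keep the notation
\eqref{notation}, with $Q$ non-empty, and we apply Lemma \ref{competitor} with
$\psi=0$ and a fixed admissible $T$. The disagreement between $u$ and $v$ at
levels at least $\lambda$ is measured by
\[
\Phi(\lambda):=\max\Bigl(\{\delta\}\cup\{w(x): x\in Q,\ m(x)\ge\lambda\}\Bigr),
\qquad\lambda>0.
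\]
The maximum exists because $\{x\in Q:m(x)\ge\lambda\}$ is compact. The function
$\Phi$ is non-increasing, and it equals $\delta$ for $\lambda>\max_Qm$. We will
show that it is constant.

\begin{prop}\label{continuous}
The function $\Phi$ is continuous on $(0,\infty)$.
\end{prop}

\begin{proof}
As $\lambda'\uparrow\lambda$, the compact sets $Q\cap\{m\ge\lambda'\}$ decrease to
$Q\cap\{m\ge\lambda\}$. This gives left continuity.

Suppose that $c:=\Phi(\lambda)>c':=\Phi(\lambda+)$. Then
\begin{equation}\label{jump}
m(x)\le\lambda\qquad\text{for every }x\in Q\text{ with }w(x)>c'.
\end{equation}
Since $c>c'\ge\delta$, there is $z\in Q$ with $w(z)=c$ and $m(z)\ge\lambda$. Choose
$\eps\in(0,1)$ with $\eps(2T+1)<c-c'$, and let $\mu<\lambda$ be given by (B).
Apply Lemma \ref{competitor} with $\rho(s)=\eps(s+T+1)$. We obtain $x\in Q$ and
$p$ such that
\[
w(x)>c',\qquad H(x,p)\le m(x),\qquad H(x,(1-\eps)p)>\mu.
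\]
By \eqref{jump} we have $p\in C_\lambda(x)$, and this contradicts (B).
\end{proof}

\begin{prop}\label{constant}
Let \eqref{incl} hold on $Q$ for an open interval $I$ and an Osgood modulus
$\omega$. Then $\Phi$ is constant on $I$.
\end{prop}

\begin{proof}
Suppose that $\Phi(\lambda_1)>\Phi(\lambda_2)$ for some $\lambda_1<\lambda_2$ in
$I$. Choose $\theta>0$ with
\[
\theta\max_Qm<\Phi(\lambda_1)-\Phi(\lambda_2).
\]
Let $z$ maximize the upper semicontinuous function $w+\theta m$ on the non-empty
compact set $Q\cap\{m\ge\lambda_1\}$. Put $c=w(z)$ and $\lambda=m(z)$. Then
\[
c\ge\Phi(\lambda_1)-\theta\max_Qm>\Phi(\lambda_2)\ge\delta,
\]
so that $\lambda_1\le\lambda<\lambda_2$. Moreover
\begin{equation}\label{key}
m(x)\le\lambda+\frac{(c-w(x))_+}{\theta}\qquad\text{for every }x\in Q.
\end{equation}
Indeed, this follows from the maximality of $z$ if $m(x)\ge\lambda_1$, and it is
trivial otherwise.

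Take $\rho$ from Lemma \ref{osgood}, with $\eta$ so small that on $[-T,T]$
\[
\rho<c-\delta,\qquad\rho'<1,\qquad\lambda-\eta\in I,\qquad
\lambda+\rho/\theta\in I.
\]
Lemma \ref{competitor} with $\mu=\lambda-\eta$ gives $x$, $s$ and $p$ such that
\[
w(x)>c-\rho(s),\qquad H(x,p)\le m(x),\qquad(1-\rho'(s))p\notin C_\mu(x).
\]
Put $\nu=\lambda+\rho(s)/\theta$. By \eqref{key} we have $p\in C_\nu(x)$. But
\[
\rho'(s)=\omega\bigl(\eta+\rho(s)/\theta\bigr)=\omega(\nu-\mu),
\]
so \eqref{incl} gives $(1-\rho'(s))p\in C_\mu(x)$. This is a contradiction.
\end{proof}

We can now prove Theorem A, in a form which isolates the role of (D).

\begin{thm}\label{main}
Assume {\rm (A), (B), (C)}. Let $u$ and $v$ be absolute minimizers with $u\le v$
on $\pO$. Then
\begin{equation}\label{zerolevel}
H(x,Du(x))=H(x,Dv(x))=0\qquad\text{for a.e. }x\in\{u>v\}.
\end{equation}
If {\rm (D)} holds as well, then $u\le v$ in $\Omega$. In that case there is at
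most one absolute minimizer with given boundary values.
\end{thm}

\begin{proof}
Fix $\delta>0$ such that $Q$ is non-empty. The Osgood levels on $Q$ form an open
set, which has countably many components. By Proposition \ref{constant}, $\Phi$ is
constant on each of them. By (C) the remaining levels are countable, so $\Phi$ has
a countable range. Since $\Phi$ is continuous, it is constant, and therefore
$\Phi\equiv\delta$.

If a point $x$ had $w(x)>\delta$ and $m(x)>0$, we would have $\Phi(m(x))>\delta$.
Hence $m=0$ on $\{w>\delta\}$. As $\delta$ is arbitrary, Lemma \ref{level} gives
\eqref{zerolevel}.

Under (D), it follows that $Dw\cdot e=0$ a.e. in the open set $\{w>0\}$. Since $w$
is locally Lipschitz, it is constant on every segment parallel to $e$ contained in
this set. A maximal such segment ends at a point where $w=0$. So $\{w>0\}$ is
empty.
\end{proof}

\begin{rmk}
Some assumption on the zero level is necessary, because every function with
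$H(x,Du)=0$ a.e. is an absolute minimizer. By \eqref{zerolevel}, under (A)--(C)
these functions are the only source of non-uniqueness.
\end{rmk}

\section{Hamiltonians with a non-constant minimum}\label{sec:critical}

We now drop (A)--(D). Instead we assume that $H$ is Borel, bounded on compact
subsets of $\Omega\times\Rd$, and convex in $p$.

\begin{exa}\label{oned}
Let $\Omega=(-1,1)$ and $H(x,p)=p^2-x^2$. The functions $u=\pm(1-x^2)/2$ vanish on
$\pO$ and satisfy $H(x,u')=0$. Both are absolute minimizers. Indeed, a competitor
with $F(\zeta,V)<0$ satisfies $|\zeta'|<|x|$ a.e., and $0\notin V$. On a component
of $V$ the function $u$ is then monotone with $|u'|=|x|$, so $\zeta$ cannot agree
with $u$ at both ends. Examples of this kind are in \cite{Yu,JWY}.
\end{exa}

In this example no function at all, whatever its boundary values, has a level
below $0$ at the origin. We show that this is the general mechanism. The following
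quantity is a local version of the critical value of weak KAM theory \cite{FS}.

\begin{defn}
The \emph{critical value} of a non-empty compact set $K\subset\Omega$ is
\[
\crit(K):=\inf\Bigl\{\max_K\ell_\psi:\ \psi\in W^{1,\infty}_{\rm loc}(\Omega)\Bigr\}.
\]
\end{defn}

\begin{prop}\label{critical}
With the notation \eqref{notation}, let $\theta>0$ and let $z$ maximize
$w+\theta m$ on $Q$. Suppose that $c:=w(z)>\delta$, and put $\lambda=m(z)$. Then
the set $K=\{x\in Q: w(x)=c,\ m(x)=\lambda\}$ is compact and $\crit(K)=\lambda$.
\end{prop}

\begin{proof}
By maximality $K=Q\cap\{w\ge c,\ m\ge\lambda\}$, which is compact. Taking $\psi=u$
shows that $\crit(K)\le\lambda$. If the inequality is strict, there are $\psi$ and
$\gamma>0$ such that the open set $U=\{\ell_\psi<\lambda-\gamma\}$ contains $K$.
By compactness there is $\eps\in(0,c-\delta)$ with
\begin{equation}\label{nearK}
Q\cap\{w\ge c-\eps,\ m\ge\lambda-\eps\}\subset U.
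\end{equation}
Let $b\ge\lambda$ be an upper bound for $\ell_\psi$ on $Q$, and fix $T$ as in Lemma
\ref{competitor}. Put $\rho(s)=\eta e^{2s/(\theta\gamma)}$, with $\eta>0$ so small
that on $[-T,T]$
\[
\rho<\eps,\qquad\rho'<1,\qquad\rho'\,(b-\lambda+\eps)\le\eps/2.
\]
Let $x$, $s$, $p$ be given by Lemma \ref{competitor} with
\[
\mu=\lambda-\min\{\eps/2,\ \rho(-T)/\theta\}.
\]
By \eqref{comp1}, \eqref{comp2} and convexity,
\begin{equation}\label{convex}
\mu<(1-\rho'(s))\,m(x)+\rho'(s)\,\ell_\psi(x).
\end{equation}

Suppose that $x\in U$. The maximality of $z$ gives
$m(x)\le\lambda+\rho(s)/\theta$, so the right-hand side of \eqref{convex} is at
most
\[
\lambda+\rho(s)/\theta-\gamma\rho'(s)=\lambda-\rho(s)/\theta\le\mu.
\]
Suppose that $x\notin U$. Then $m(x)<\lambda-\eps$ by \eqref{nearK}, and the
right-hand side is at most
\[
\lambda-\eps+\rho'(s)(b-\lambda+\eps)\le\lambda-\eps/2\le\mu.
\]
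Both cases contradict \eqref{convex}.
\end{proof}

\begin{thm}\label{obstruction}
Let $H$ be Borel, bounded on compact sets and convex in $p$. Let $u$ and $v$ be
absolute minimizers with $u\le v$ on $\pO$ and $M:=\max_{\bO}(u-v)>0$. Then there
is a non-empty compact set $K\subset\Omega$ such that $u-v=M$ on $K$ and
\[
\max_K\ell_u=\max_K\ell_v=\crit(K).
\]
\end{thm}

\begin{proof}
Take $\delta=M/2$. Let $\lambda^*$ be the maximum of $m$ on $\{w=M\}$, and let
$K=\{w=M,\ m\ge\lambda^*\}$. Both $\max_K\ell_u$ and $\max_K\ell_v$ lie between
$\crit(K)$ and $\lambda^*$. So it is enough to exclude the existence of a function
$\psi$ for which the open set $U=\{\ell_\psi<\lambda^*\}$ contains $K$.

Let $z_\theta$ maximize $w+\theta m$ on $Q$, and put $c_\theta=w(z_\theta)$,
$\lambda_\theta=m(z_\theta)$. From
$c_\theta+\theta\lambda_\theta\ge M+\theta\lambda^*$ we get
$\lambda_\theta\ge\lambda^*$, and $c_\theta\to M$ as $\theta\to0$. For small
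$\theta$, Proposition \ref{critical} gives a compact set
\[
K_\theta\subset Q\cap\{w\ge c_\theta,\ m\ge\lambda^*\}
\qquad\text{with}\qquad\crit(K_\theta)=\lambda_\theta.
\]
By compactness $K_\theta\subset U$ when $\theta$ is small enough. This forces
$\crit(K_\theta)<\lambda^*\le\lambda_\theta$, a contradiction.
\end{proof}

For Hamiltonians of mechanical type we obtain a uniqueness set which does not
depend on the solutions. By Example \ref{oned}, the critical points cannot be
omitted from it.

\begin{cor}
Let $H(x,p)=G(x,p)+P(x)$, where $P\in C^1(\Omega)$ and $G$ is continuous, convex
in $p$, and satisfies $G(x,0)=0<G(x,p)$ for $p\ne0$. If two absolute minimizers
satisfy $u\le v$ on $\pO\cup\{DP=0\}$, then $u\le v$ in $\Omega$.
\end{cor}

\begin{proof}
Suppose that $M=\max w>0$ and take $\delta=M/2$. For small $\theta$, Proposition
\ref{critical} applies. Using $\psi=0$ we get $\lambda=\crit(K)\le\max_KP$. Since
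$m\ge P$ everywhere, there is $z\in K$ with $m(z)=P(z)$.

It follows that the essential suprema of $G(x,Du)$ and $G(x,Dv)$ on $B(z,r)$ tend
to $0$ with $r$. For each $\eps>0$, continuity and convexity give a positive lower
bound for $G$ on $Q\times\{|p|\ge\eps\}$. Hence $w$ is differentiable at $z$, with
$Dw(z)=0$.

On $Q$ we have $w+\theta P\le w+\theta m$, with equality at $z$. So $z$ maximizes
$w+\theta P$ on $Q$. As $w(z)>\delta$, the point $z$ is interior to $Q$, and
therefore $DP(z)=0$. This contradicts $w(z)>0$.
\end{proof}

\section{Non-uniqueness without the Osgood condition}\label{sec:counter}

Let $d\ge2$ and write $x=(x',x_d)$, $p=(p',p_d)$. We verify absolute minimality by
Aronsson's method of characteristics \cite{Aro67}, in the following form.

\begin{lem}\label{calibration}
Let $f\in C^1(\bO)$, $\beta\in C^1(\R)$ and $X(x)=e_d-\beta'(x_d)e_1$. Suppose that
for every $x\in\Omega$
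\begin{enumerate}[\rm(i)]
\item $H(x,Df(x))=e^{x_1+\beta(x_d)}$;
\item $H(x,p)<H(x,Df(x))$ implies $p\cdot X(x)<Df(x)\cdot X(x)$.
\end{enumerate}
Then $f$ is an absolute minimizer.
\end{lem}

\begin{proof}
Suppose that $\zeta=f$ on $\partial V$ and $\mu:=F(\zeta,V)<F(f,V)$. The open set
$V'=\{x\in V: e^{x_1+\beta(x_d)}>\mu\}$ is not empty. By (i) and (ii),
$D(\zeta-f)\cdot X<0$ a.e. in $V'$.

The integral curves of $X$ are
$t\mapsto(\xi_1-\beta(t),\xi_2,\dots,\xi_{d-1},t)$, and $x_1+\beta(x_d)$ is
constant on each of them. So $V'$ is a union of arcs of these curves with both
endpoints on $\partial V$. The change of variables $(\xi,t)\mapsto x$ is $C^1$ and
preserves volume. By Fubini's theorem, the locally Lipschitz function $\zeta-f$ is
strictly decreasing along at least one of these arcs. This is impossible, since
$\zeta-f$ vanishes at both endpoints.
\end{proof}

The sublevel sets of our Hamiltonian have a flat face which tilts as the level
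increases. They are provided by the next proposition, which is proved in the
Appendix.

\begin{prop}\label{gauge}
There exist $t_0>0$, a norm $\|\cdot\|$ on $\Rd$ which is smooth away from $0$, and
a continuous function $N:[-t_0,t_0]\times\Rd\to[0,\infty)$, smooth and positive for
$p\ne0$, such that:
\begin{enumerate}[\rm(i)]
\item $N(t,\cdot)$ is quasi-convex, and $N(t,p)=\|p\|$ when $|p|$ is small enough
or large enough, uniformly in $t$;
\item $N(t,\tau p)\le\tau^{2/3}N(t,p)$ for $0\le\tau\le1$;
\item $N(t,(p',1))=1$ for $|p'|\le1$, and $N(t,se_d)=s$ for $s>0$;
\item if $s\in[\frac12,\frac32]$ and $N(t,p)<s$, then $p_d-3t(s-1)p_1<s$.
\end{enumerate}
\end{prop}

\begin{thm}\label{counter}
Let $d\ge2$ and let $\omega$ be a concave modulus with
$\int_0^1dr/\omega(r)<\infty$. There exist a bounded convex open set $\Omega$ and
$H\in C(\bO\times\Rd)$ with the following properties.
\begin{enumerate}[\rm(i)]
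\item $H$ is quasi-convex and coercive in $p$, $H(\cdot,0)=0$, and $H(x,\cdot)$ is
strictly increasing along rays.
\item For every compact interval $I\subset(0,\infty)$, the inclusion \eqref{incl}
holds for all $x\in\bO$ with a constant multiple of $\omega$.
\item There are absolute minimizers $u,v\in C^1(\bO)$ with $u=v$ on $\pO$ and $u>v$
in $\Omega$.
\end{enumerate}
For $\omega(r)=r^{1/3}$ we can take $H\in C^\infty$, $\Omega=B(0,R)$ with $R$
small, and
\[
u(x)=x_d+\tfrac12\bigl(R^2-|x'|^2\bigr),\qquad v(x)=x_d+\tfrac12x_d^2.
\]
\end{thm}

\begin{proof}
\emph{The Hamiltonian.} If $\omega$ is bounded, replace it by $\omega(r)+r$. This
changes it by at most a constant factor on bounded intervals. We may thus assume
that $\omega$ is a concave homeomorphism of $[0,\infty)$. Extend it to $\R$ as an
odd function, and let $\Gamma$ be its inverse. Fix a smooth increasing
diffeomorphism $L:(0,\infty)\to\R$ with $L(s)=s-1$ on $[\frac12,\frac32]$ and
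$L(s)=\log s$ near $0$. For $|x_d|\le t_0$ define $H(x,0)=0$ and
\begin{equation}\label{H}
H(x,p):=\exp\Bigl(x_1+\Gamma\bigl(L(N(x_d,p))\bigr)\Bigr),\qquad p\neq0.
\end{equation}
Continuity and property (i) follow from Proposition \ref{gauge}(i) and (ii).

For (ii), note that
\[
C_\nu(x)=\{N(x_d,\cdot)\le s_\nu\},\qquad
s_\nu:=L^{-1}\bigl(\omega(\log\nu-x_1)\bigr).
\]
By concavity, $|\omega(a)-\omega(b)|\le2\omega(|a-b|)$ for $a,b\in\R$, and
$\omega(kr)\le k\omega(r)$ for $k\ge1$, $r\ge0$. Hence, for $x_1$ bounded and
$\mu<\nu$ in $I$, there is a constant $A$ with
$s_\mu/s_\nu\ge1-A\,\omega(\nu-\mu)$. Proposition \ref{gauge}(ii) gives
$(s_\mu/s_\nu)^{3/2}C_\nu(x)\subset C_\mu(x)$. So \eqref{incl} holds with the
modulus $\frac32A\omega$.

\smallskip
\emph{The two functions.} Since $1/\omega$ is integrable at $0$ and not at
infinity, there is an odd increasing function $\beta:\R\to\R$ defined by
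\[
\int_0^{\beta(t)}\frac{dr}{\omega(r)}=\frac32t^2\qquad(t\ge0).
\]
Put $\sigma=\omega\circ\beta$. Then $\sigma$ is continuous, odd and strictly
increasing. Moreover $\beta\in C^1(\R)$, and
\begin{equation}\label{beta}
\beta'(t)=3t\,\sigma(t),\qquad\Gamma(\sigma(t))=\beta(t).
\end{equation}
For $R>0$ define
\[
u(x)=x_d+\tfrac12\bigl(R^2-|x'|^2\bigr),\qquad
v(x)=x_d+\int_0^{x_d}\sigma(t)\,dt,\qquad\Omega=\{u>v\}.
\]
The function $v-u$ is convex and coercive, with its only minimum at $0$. So
$\Omega$ is bounded and convex, $u=v$ on $\pO$, and $\Omega$ shrinks to the origin
as $R\to0$. Fix $R$ so small that on $\bO$
\[
|x'|\le1,\qquad|x_d|\le t_0,\qquad|\sigma(x_d)|\le\tfrac12.
\]

\smallskip
\emph{The function $u$ is an absolute minimizer.} We have $Du=(-x',1)$, so
$N(x_d,Du)=1$ and $H(x,Du)=e^{x_1}$. If $H(x,p)<H(x,Du)$, then $N(x_d,p)<1$.
Proposition \ref{gauge}(iv) with $s=1$ gives $p_d<1=Du\cdot e_d$. Lemma
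\ref{calibration} applies, with the zero function in place of $\beta$.

\smallskip
\emph{The function $v$ is an absolute minimizer.} Put $s=1+\sigma(x_d)$. Then
$Dv=se_d$ and $N(x_d,Dv)=s$. By \eqref{beta},
\[
H(x,Dv)=e^{x_1+\Gamma(\sigma(x_d))}=e^{x_1+\beta(x_d)}.
\]
If $H(x,p)<H(x,Dv)$, then $N(x_d,p)<s$. With $X=e_d-\beta'(x_d)e_1$, Proposition
\ref{gauge}(iv) and \eqref{beta} give
\[
p\cdot X=p_d-3x_d(s-1)p_1<s=Dv\cdot X.
\]
Lemma \ref{calibration} applies again. This proves (iii).

\smallskip
\emph{The smooth case.} If $\omega(r)=r^{1/3}$, then $\Gamma(a)=a^3$,
$\beta(t)=t^3$ and $\sigma(t)=t$. So $v=x_d+x_d^2/2$ and $\Omega=B(0,R)$. The
function \eqref{H} is smooth for $p\ne0$. Near $p=0$ it equals
$e^{x_1}\exp\bigl((\log\|p\|)^3\bigr)$, and all its derivatives tend to $0$ as
$p\to0$. Hence $H\in C^\infty$.
\end{proof}

\begin{rmk}\hfill
\begin{enumerate}[(i)]
\item These Hamiltonians satisfy (A), (B) and (D). They also satisfy all the
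standing assumptions of \cite{BD}. The first three of those are contained in
property (i) and in the continuity of $H$. The fourth follows from uniform
continuity on compact sets, and the fifth from property (ii).
\item In the smooth example $D_pH$ vanishes at $p=e_d$, where $H=e^{x_1}$. The
critical values of $p\mapsto H(x,p)$ thus fill an interval as $x$ varies. By
Proposition \ref{classes} and Theorem \ref{main}, a smooth Hamiltonian with
property (i) can fail to have uniqueness only if it has uncountably many such
values.
\end{enumerate}
\end{rmk}

\appendix
\section{Convex bodies with a tilting face}

\begin{proof}[Proof of Proposition \ref{gauge}]
Let $\chi:\R\to[0,\infty)$ be smooth and convex, and let it vanish exactly on
$(-\infty,1]$. The set $\{\chi(|p'|^2)+p_d^2\le1\}$ is a symmetric convex body with
smooth boundary. It is the unit ball of a norm $\|\cdot\|$ which is smooth away
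from $0$ and satisfies
\begin{equation}\label{norm}
\|p\|\ge|p_d|,\qquad\|(p',1)\|=1\quad\text{for }|p'|\le1.
\end{equation}
Take $k\in C_c^\infty((0,\infty))$ with $k(s)=s-1$ on $[\frac12,\frac32]$. For
$s>0$ define
\[
A_{s,t}\,p:=p-3t\,k(s)\,p_1e_d,\qquad g(s,t,p):=\|A_{s,t}\,p\|-s.
\]
Since $d\ge2$, the linear map $A_{s,t}$ is invertible and preserves the first
coordinate. In particular $g$ is smooth for $p\ne0$.

At a zero of $g$ we have $|p_1|\le C\|A_{s,t}p\|=Cs$, and therefore
\[
|\partial_sg+1|\le C|t|\,s\,|k'(s)|.
\]
As $k'$ has compact support, there is $t_0>0$ such that
\begin{equation}\label{transversal}
-\tfrac32\le\partial_sg\le-\tfrac12\qquad\text{whenever }g=0\text{ and }|t|\le t_0.
\end{equation}
For $p\ne0$, the function $g(\cdot,t,p)$ is positive for small $s$ and negative for
large $s$. By \eqref{transversal} it has exactly one zero, which we call $N(t,p)$,
and $N$ is smooth by the implicit function theorem. Set $N(t,0)=0$. Then, for
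$s>0$,
\begin{equation}\label{sublevels}
N(t,p)\le s\iff\|A_{s,t}\,p\|\le s,
\end{equation}
and the same holds with strict inequalities.

By \eqref{sublevels} the sublevel sets of $N(t,\cdot)$ are convex. If $\|p\|$ is
not in the support of $k$, then $s=\|p\|$ is a zero of $g$, so $N(t,p)=\|p\|$. This
proves (i) and the continuity at $p=0$.

At a zero of $g$, Euler's identity gives $p\cdot D_pg=\|A_{s,t}p\|=s$. Hence
\[
p\cdot D_pN=-N/\partial_sg\ge\tfrac23N,
\]
and (ii) follows by integration along rays.

Property (iii) follows from \eqref{norm}, since $A_{1,t}$ is the identity and
$A_{s,t}e_d=e_d$. Finally, if $s\in[\frac12,\frac32]$ and $N(t,p)<s$, then
\eqref{norm} and \eqref{sublevels} give
\[
p_d-3t(s-1)p_1=(A_{s,t}\,p)_d\le\|A_{s,t}\,p\|<s,
\]
which is (iv).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aro65} G.~Aronsson, Minimization problems for the functional
$\sup_xF(x,f(x),f'(x))$, \emph{Ark. Mat.} 6 (1965), 33--53.

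\bibitem{Aro67} G.~Aronsson, Extension of functions satisfying Lipschitz
conditions, \emph{Ark. Mat.} 6 (1967), 551--561.

\bibitem{BJW} E.~N.~Barron, R.~R.~Jensen, C.~Y.~Wang, The Euler equation and
absolute minimizers of $L^\infty$ functionals, \emph{Arch. Ration. Mech. Anal.}
157 (2001), 255--283.

\bibitem{CDP} T.~Champion, L.~De~Pascale, F.~Prinari, $\Gamma$-convergence and
absolute minimizers for supremal functionals, \emph{ESAIM Control Optim. Calc.
Var.} 10 (2004), 14--27.

\bibitem{CD} T.~Champion, L.~De~Pascale, Principles of comparison with distance
functions for absolute minimizers, \emph{J. Convex Anal.} 14 (2007), 515--541.

\bibitem{BD} C.~Brizzi, L.~De~Pascale, A property of absolute minimizers in
$L^\infty$ calculus of variations and of solutions of the Aronsson--Euler
equation, \emph{Adv. Differential Equations} 28 (2023), 287--310.

\bibitem{Jen} R.~Jensen, Uniqueness of Lipschitz extensions: minimizing the sup
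norm of the gradient, \emph{Arch. Ration. Mech. Anal.} 123 (1993), 51--74.

\bibitem{BB} G.~Barles, J.~Busca, Existence and comparison results for fully
nonlinear degenerate elliptic equations without zeroth-order term, \emph{Comm.
Partial Differential Equations} 26 (2001), 2323--2337.

\bibitem{ACJ} G.~Aronsson, M.~G.~Crandall, P.~Juutinen, A tour of the theory of
absolutely minimizing functions, \emph{Bull. Amer. Math. Soc.} 41 (2004),
439--505.

\bibitem{PSSW} Y.~Peres, O.~Schramm, S.~Sheffield, D.~B.~Wilson, Tug-of-war and
the infinity Laplacian, \emph{J. Amer. Math. Soc.} 22 (2009), 167--210.

\bibitem{AS} S.~N.~Armstrong, C.~K.~Smart, An easy proof of Jensen's theorem on
the uniqueness of infinity harmonic functions, \emph{Calc. Var. Partial
Differential Equations} 37 (2010), 381--384.

\bibitem{JWY} R.~Jensen, C.~Wang, Y.~Yu, Uniqueness and nonuniqueness of viscosity
solutions to Aronsson's equation, \emph{Arch. Ration. Mech. Anal.} 190 (2008),
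347--370.

\bibitem{ACJS} S.~N.~Armstrong, M.~G.~Crandall, V.~Julin, C.~K.~Smart, Convexity
criteria and uniqueness of absolutely minimizing functions, \emph{Arch. Ration.
Mech. Anal.} 200 (2011), 405--443.

\bibitem{KSZ} P.~Koskela, N.~Shanmugalingam, Y.~Zhou, Intrinsic geometry and
analysis of diffusion processes and $L^\infty$-variational problems, \emph{Arch.
Ration. Mech. Anal.} 214 (2014), 99--142.

\bibitem{LL} P.~Lindqvist, T.~Lukkari, A curious equation involving the
$\infty$-Laplacian, \emph{Adv. Calc. Var.} 3 (2010), 409--421.

\bibitem{MWZ} Q.~Miao, C.~Wang, Y.~Zhou, Uniqueness of absolute minimizers for
$L^\infty$-functionals involving Hamiltonians $H(x,p)$, \emph{Arch. Ration. Mech.
Anal.} 223 (2017), 141--198.

\bibitem{Yu} Y.~Yu, $L^\infty$ variational problems and Aronsson equations,
\emph{Arch. Ration. Mech. Anal.} 182 (2006), 153--180.

\bibitem{JLM} P.~Juutinen, P.~Lindqvist, J.~J.~Manfredi, The $\infty$-eigenvalue
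problem, \emph{Arch. Ration. Mech. Anal.} 148 (1999), 89--105.

\bibitem{LG} E.~Le~Gruyer, On absolutely minimizing Lipschitz extensions and PDE
$\Delta_\infty(u)=0$, \emph{NoDEA Nonlinear Differential Equations Appl.} 14
(2007), 29--55.

\bibitem{SS} J.~Sou\v{c}ek, V.~Sou\v{c}ek, Morse--Sard theorem for real-analytic
functions, \emph{Comment. Math. Univ. Carolinae} 13 (1972), 45--51.

\bibitem{CEG} M.~G.~Crandall, L.~C.~Evans, R.~F.~Gariepy, Optimal Lipschitz
extensions and the infinity Laplacian, \emph{Calc. Var. Partial Differential
Equations} 13 (2001), 123--139.

\bibitem{FS} A.~Fathi, A.~Siconolfi, PDE aspects of Aubry--Mather theory for
quasiconvex Hamiltonians, \emph{Calc. Var. Partial Differential Equations} 22
(2005), 185--228.

\end{thebibliography}

\end{document}
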